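\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\lt}{\otimes^{\mathbf L}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Dimensional reduction in large rank}
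\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimensional reduction identifies the invariant Hermite--Einstein metrics
on the product of a manifold $X$ and a flag variety $G/P$ with solutions
of vortex equations for quiver bundles on $X$. We prove that, when the
rank is allowed to grow, these special solutions account for the
numerical invariants of all solutions. More generally, let a connected
reductive group act on a polarised projective manifold. Then, after
passing to a finite cover of the group, every stable reflexive sheaf is a
limit of stable equivariant reflexive sheaves: the Chern character and
the dimensions of the cohomology groups converge after division by the
rank. Thus the problem of finding the normalised Chern characters of
stable reflexive sheaves on $X\times G/P$ is equivalent, up to closure,
to the same problem for quiver sheaves on $X$. On a flag variety it
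becomes a problem about quadratic matrix equations. An example shows that
the closure cannot be omitted.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a projective manifold with a K\"ahler form in a rational
class. By the theorem of Donaldson, Uhlenbeck and Yau \cite{D,UY}, a
holomorphic bundle $E$ on $M$ carries an irreducible solution of the
Hermite--Einstein equation
$$
\sqrt{-1}\Lambda F_h=\mu\,\id
$$
exactly when it is stable. This leaves open the question of which Chern
characters occur. To treat all ranks together one looks at the
{\em normalised Chern character}
$$
\nu(E)=\ch(E)/\rk(E).
$$
Bogomolov's inequality is a restriction on $\nu(E)$. The work of Dr\'ezet
and Le Potier \cite{DL} shows that the full answer is intricate already
for the projective plane.

A traditional way of finding solutions is to impose symmetry. Let
$M=X\times G/P$, with $G/P$ a flag variety, and let $K\subset G$ be a
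maximal compact subgroup. \'Alvarez-C\'onsul and Garc\'{\i}a-Prada
\cite{AG}, extending the description of homogeneous bundles by Bondal and
Kapranov \cite{BK}, showed that $G$-equivariant sheaves on $M$ are the
same as sheaves on $X$ arranged along a quiver with relations. They also
showed that, for $K$-invariant metrics, the Hermite--Einstein equation
becomes a system of vortex equations on $X$. This is a great
simplification, but it seems to concern very few bundles. For instance,
Manivel and Hirschowitz \cite{MH} have classified the equivariant bundles
on $\PP^n$ of rank less than $\binom n3$, and these have no moduli.

In this paper we prove that, in large rank, imposing the symmetry costs
nothing numerically. {\em For every stable reflexive sheaf $E$ on $M$
there are stable $G$-equivariant reflexive sheaves $F$ for which $\nu(F)$
is arbitrarily close to $\nu(E)$.} One can require at the same time that
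$h^i(F\otimes W)/\rk(F)$ be close to $h^i(E\otimes W)/\rk(E)$, for any
finite collection of equivariant bundles $W$. The result, Theorem
\ref{thm:main}, holds for any projective manifold with an action of a
connected reductive group. It follows that every closed condition on
$\nu$ which is satisfied by the stable quiver sheaves on $X$ is satisfied
by all stable bundles on $X\times G/P$. In the other direction, every
existence theorem for stable bundles on $X\times G/P$ produces solutions
of the vortex equations.

For a solvable group, Borel's fixed point theorem applied to the Gieseker
moduli space gives an invariant semistable sheaf with the Chern character
of $E$. This sheaf need not be stable or reflexive, and its cohomology
can be larger than that of $E$. For a semisimple group there may be no
fixed point at all. The closest result that we know concerns $\PP^n$. By
the classification of Eisenbud and Schreyer \cite{ES}, the cohomology
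table of any bundle is proportional to that of a direct sum of
irreducible homogeneous bundles, and Erman and Sam \cite[\S 8]{ErS} ask
whether this has an intrinsic explanation. That direct sum need not be
semistable. Our construction uses no classification and preserves
stability, although it gives equality only in the limit. The theorem is
also an analogue, for stable bundles, of the large $N$ reduction of
Eguchi and Kawai \cite{EK}, which was formulated for coset spaces in
\cite{KST}.

The idea is to replace the sum of all the translates $g^*E$, which has
infinite rank, by a finite truncation. The truncations are direct images
$F_k=p_*(\cE\otimes q^*L^k)$, where $\cE$ is a family of sheaves on $M$
parametrised by a polarised variety $(S,L)$. Their normalised invariants
converge for simple reasons, and the difficulty is to prove that they are
stable. The classical examples of such direct images are the Picard
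bundles, whose stability was proved by Kempf \cite{Ke} and by Ein and
Lazarsfeld \cite{EL} (see \cite{HP,BBN} for extensions). Asymptotic
semistability of direct images has been studied by Finski \cite{Fi}. We
need actual stability, for families about which almost nothing is known.

After stating the main result in Section \ref{sec:statement}, we prove in
Section \ref{sec:direct} that $F_k$ is stable for large $k$ when $S$ is a
curve, and when $S$ is a flag variety and $\cE$ is equivariant. Both
cases follow from one inequality, which forces a destabilising subsheaf
of $F_k$ to contain a copy of a fixed $F_j$. In Section \ref{sec:orbits}
we use the first case to gain the symmetries of a Borel subgroup, one
dimension at a time, and the second to pass to $G$. Section
\ref{sec:reduction} gives the consequences for quiver sheaves. The last
section contains examples, including one which shows that approximation
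cannot be improved to equality.

Unlike \cite{AG}, we assume that $X$ is projective and that the K\"ahler
class is rational. When $\dim X\geq3$ our quiver sheaves may be singular
in codimension three. Only numerical invariants are shown to converge; we
make no claim about the connections themselves.

\section{Stable sheaves and group actions}\label{sec:statement}

In this section we fix our conventions, list the standard results to be
used, and state the main theorem. A general reference is \cite{HL}.

\subsection{Preliminaries and notation}

Throughout, $M$ is a connected complex projective manifold of dimension
$n\geq1$ and $H$ is a very ample divisor on $M$. For a non-zero
torsion-free sheaf $E$ we put $\deg E=c_1(E)H^{n-1}$ and
$\mu(E)=\deg E/\rk E$, and $\mu_{\max}(E)$ is the largest slope of a
subsheaf. Stability and semistability always refer to the slope, and
include torsion-freeness. The singular set of a sheaf is the set where it
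is not locally free.

\subsubsection{Morphisms}\label{sss:hom}
If $E'$ is semistable, $E$ is stable, and they have the same Hilbert
polynomial, then any non-zero morphism $E'\to E$ is an isomorphism.
Indeed, its image has full rank, so it is injective, and hence onto.

\subsubsection{The socle}\label{sss:socle}
Let $F$ be reflexive and semistable. Its {\em socle} is the sum of its
saturated stable subsheaves of slope $\mu(F)$. The socle is polystable
and saturated. To see this, take a direct sum $\Sigma\subset F$ of such
subsheaves, of maximal rank. It is reflexive and has the same degree as
its saturation, so it is saturated. Thus $F/\Sigma$ is zero or semistable
of slope $\mu(F)$. Any other stable subsheaf of slope $\mu(F)$ meets
$\Sigma$, and so maps to zero in $F/\Sigma$.

\subsubsection{Restriction to hypersurfaces}\label{sss:restrict}
Let $n\geq2$, let $N$ be reflexive, and let $D\in|aH|$ be general, with
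$a$ large. Then $N|_D$ is reflexive, and $H^0(M,N)\to H^0(D,N|_D)$ is
bijective by the Enriques--Severi--Zariski lemma. If $N$ is stable, so is
$N|_D$, by the theorem of Mehta and Ramanathan \cite{MR},
\cite[\S 7.2]{HL}.

\subsubsection{Hermite--Einstein metrics}\label{sss:BS}
Fix a K\"ahler form in the class of $H$. By Bando and Siu \cite{BS}, a
stable reflexive sheaf has a Hermite--Einstein metric with square
integrable curvature on the complement of its singular set. This metric
is unique up to a constant factor, and the sections of the sheaf have
locally bounded norm on $M$.

\subsection{Statement of the main result}

Let $G$ be a connected complex reductive group acting algebraically on
$M$. We assume that its derived subgroup is simply connected; this can
always be arranged by passing to a finite cover. Fix a norm on
$H^*(M,\RR)$. For a non-zero torsion-free sheaf $E$ and a bounded complex
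$W$ of coherent sheaves on $M$, define
$$
\nu(E)=\frac{\ch(E)}{\rk E},\qquad
\gamma^i(E,W)=\frac1{\rk E}\,\min_{g\in G}h^i(M,g^*E\lt W).
$$
By semicontinuity, the minimum is attained on a dense open subset of $G$.
If either $E$ or $W$ is $G$-equivariant, then $\gamma^i(E,W)$ is simply
$h^i(E\lt W)/\rk E$.

\begin{theorem}\label{thm:main}
Let $E$ be a stable reflexive sheaf on $M$, let $W_1,\dots,W_l$ be
bounded complexes of coherent sheaves, and let $\eta>0$. There is a
$G$-equivariant reflexive sheaf $F$ on $M$, which is stable as an
ordinary sheaf and has $E$ as a quotient, such that
$$
\|\nu(F)-\nu(E)\|<\eta,\qquad
\left|\frac{h^i(F\lt W_t)}{\rk F}-\gamma^i(E,W_t)\right|<\eta
$$
for all $i\in\ZZ$ and $1\leq t\leq l$.
\end{theorem}

The proof is completed in \S\ref{ss:proof-main}.

\section{Stability of direct images}\label{sec:direct}

The purpose of this section is to make one stable sheaf out of a complete
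family of semistable sheaves. The results are stated in \S\ref{ss:fam}.
After the preparations of \S\ref{ss:prelim}, they are proved in
\S\S\ref{ss:proof-key} and \ref{ss:proof-direct}.

\subsection{Effective families}\label{ss:fam}

Let $S$ be a connected projective manifold of dimension $d\geq1$, with a
very ample line bundle $L$. Let $p:S\times M\to M$ and $q:S\times M\to S$
be the projections. For a sheaf $\cE$ on $S\times M$, we write $E_s$ for
its restriction to $\{s\}\times M$.

\begin{definition}
An {\em effective family} is a reflexive sheaf $\cE$ on $S\times M$, flat
over $S$, such that every $E_s$ is semistable and, for some $o\in S$,
\begin{enumerate}
\item[(i)] $E_o$ is stable and reflexive;
\item[(ii)] $E_s\not\cong E_o$ for all $s\neq o$;
\item[(iii)] the Kodaira--Spencer map $T_oS\to\Ext^1(E_o,E_o)$ is
injective.
\end{enumerate}
\end{definition}

Fix such a family, and let $r$ and $\mu$ be the rank and the slope of its
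fibres. We put
$$
F_k=p_*(\cE\otimes q^*L^k).
$$
Restriction to a fibre gives a morphism $\ev_s:F_k\to E_s$, defined up to
a scalar. A section $f\in H^0(S,L^{k-j})$ gives a morphism $F_j\to F_k$,
whose image we write as $fF_j$. The {\em defect} of a coherent sheaf $N$
on $M$ is
$$
\delta(N)=\mu\rk N-\deg N\in\tfrac1r\ZZ .
$$
It is additive in exact sequences, and non-negative on subsheaves of
semistable sheaves of slope $\mu$.

\begin{theorem}\label{thm:direct}
Let $\cE$ be an effective family. Suppose that either
\begin{enumerate}
\item[(a)] $S$ is a curve, or
\item[(b)] $S=G/P'$ for a parabolic subgroup $P'$, and $\cE$ and $L$ are
$G$-equivariant.
\end{enumerate}
Then $F_k$ is stable and reflexive for all large $k$.
\end{theorem}

The theorem is a consequence of the next proposition, which holds for any
$S$. Its point is that the constant does not depend on $k$ or on $F'$.

\begin{proposition}\label{prop:key}
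For every sufficiently large $j$ there is a constant $c>0$ with the
following property. Let $k\geq j$, and let $F'\subset F_k$ be a subsheaf
such that $F''=F_k/F'$ is zero, or torsion-free with
$\mu_{\max}(F'')\leq\mu$. Then
$$
\dim\{f\in H^0(S,L^{k-j})\mid fF_j\subset F'\}\ \geq\
\frac{\rk F'}r-c\,\delta(F').
$$
\end{proposition}

\subsection{Preliminaries on direct images and sections}\label{ss:prelim}

\subsubsection{General fibres}\label{sss:fibres}
By generic flatness and base change, for each $k$ there is a dense open
set $M_k\subset M$ on which $F_k$ is locally free and such that, for
$x\in M_k$, the sheaf $\cE^x=\cE|_{S\times\{x\}}$ is torsion-free of rank
$r$ and the fibre of $F_k$ is
$$
F_k(x)=H^0(S,\cE^x\otimes L^k).
$$
In particular, a non-zero vector of $F_k(x)$ has non-zero image under
$\ev_s$ for general $s$.

\begin{lemma}\label{lem:asym}
For all large $k$ the following hold.
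\begin{enumerate}
\item[(a)] $F_k$ is reflexive, and $R^ip_*(\cE\otimes q^*L^k)=0$ for
$i>0$. The maps $e_k:p^*F_k\to\cE\otimes q^*L^k$ and
$H^0(S,L^t)\otimes F_k\to F_{k+t}$, $t\geq0$, are surjective.
\item[(b)] $\mu_{\max}(F_k)\leq\mu$.
\item[(c)] $\dim\Hom(F_k,E_o)=1$.
\end{enumerate}
Moreover, as $k\to\infty$ we have $\rk F_k\to\infty$ and, for every
bounded complex $W$,
\begin{equation}\label{eq:limits}
\nu(F_k)\to\nu(E_o),\qquad
\frac{h^i(F_k\lt W)}{\rk F_k}\to\frac1r\min_{s\in S}h^i(E_s\lt W).
\end{equation}
\end{lemma}

\begin{proof}
The sheaf $F_k$ is torsion-free, and its sections extend across subsets
of codimension two because those of $\cE$ do. So it is reflexive. The
rest of (a) is given by Serre's theorems. By \S\ref{sss:fibres}, finitely
many maps $\ev_s$ embed $F_k$ in a direct sum of general fibres, which
proves (b).

By the Grothendieck--Riemann--Roch theorem,
$$
\ch(F_k)=\frac{(L^d)}{d!}\,k^d\ch(E_o)+O(k^{d-1}).
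$$
Put $\cT^i=R^iq_*(\cE\lt p^*W)$. The projection formula and Serre
vanishing give
\begin{equation}\label{eq:leray}
H^i(M,F_k\lt W)=H^0(S,\cT^i\otimes L^k)\qquad\text{for }k\gg0 .
\end{equation}
The rank of $\cT^i$ is the general, that is the minimal, value of
$h^i(E_s\lt W)$. This proves \eqref{eq:limits}.

For (c), take $W=R\sHom(E_o,K_M)$. By Serre duality,
$H^i(N\lt W)=\Ext^{n-i}(N,E_o)^*$ for every coherent sheaf $N$. Hence
$\cT^i=0$ for $i>n$, and $\cT^n$ commutes with base change. Thus
$$
H^0(\cT^n\otimes\cO_Z)=\Hom(p_*(\cE|_{Z\times M}),E_o)^*
$$
for every finite subscheme $Z\subset S$. Taking $Z$ to be a point, and
using (ii) and \S\ref{sss:hom}, we find that $\cT^n$ is the structure
sheaf of a subscheme supported at $o$. Now let $Z$ have length two and
support $o$. By (iii), $p_*(\cE|_{Z\times M})$ is a non-split extension
of the simple sheaf $E_o$ by itself, so the right hand side has dimension
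one. Therefore $\cT^n$ has length one, and (c) follows from
\eqref{eq:leray}.
\end{proof}

We also need a bound for sections which is linear in the rank. It comes
from Hermite--Einstein metrics, by a well-known argument going back to
P.~Li \cite{Li}.

\begin{lemma}\label{lem:sections}
For every $b\in\RR$ there is a constant $c(b)$ such that
$h^0(N)\leq c(b)\rk N$ for all torsion-free sheaves $N$ on $M$ with
$\mu_{\max}(N)\leq b$.
\end{lemma}

\begin{proof}
Filtering $N$ by stable sheaves and taking their double duals, we may
assume that $N$ is stable and reflexive. Give it the metric of
\S\ref{sss:BS}, and let $u=|\sigma|^2$ for a section $\sigma$. Away from
the singular set, Bochner's formula gives $\Delta u\leq b'u$, where
$\Delta$ is the non-negative Laplacian and $b'$ depends only on $b$ and
$M$. The function $u$ is bounded and the singular set has real
codimension at least six, so the inequality holds weakly on $M$. The mean
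value inequality gives $\sup u\leq c'\int_Mu$, with $c'$ depending only
on $b$ and $M$.

Thus, for the $L^2$ norm on $H^0(N)$, the evaluation map at a
non-singular point $x$ has norm at most $\sqrt{c'}$. Its rank is at most
$\rk N$. So $\sum_i|\sigma_i(x)|^2\leq c'\rk N$ for an orthonormal basis
$\{\sigma_i\}$, and it remains to integrate over $M$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}\label{ss:proof-key}

Fix $j$ such that parts (a)--(c) of Lemma \ref{lem:asym} hold for all
$k\geq j$. We first find many sections $f$ with the required property
along a curve, and then show that most of them have it on all of $M$.

\subsubsection{A family of curves}
Apply \S\ref{sss:restrict} repeatedly to the reflexive sheaves $E_o$ and
$\sHom(F_j,E_o)$. We obtain integers $a_1,\dots,a_{n-1}$ and a smooth
curve $C_0$, cut out by members of the systems $|a_iH|$, which avoids the
singular sets of $F_j$ and $E_o$, and for which $E_o|_{C_0}$ is stable
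and $\dim\Hom(F_j|_{C_0},E_o|_{C_0})=1$. (If $n=1$ we take $C_0=M$.) Put
$a=\prod a_i$, and choose $m\geq0$ such that
$H^1(C_0,F_j^*\otimes E_o(mH))=0$.

Consider the pairs $(C,s)$, where $s\in S$ and $C$ is a smooth curve cut
out by members of the $|a_iH|$, such that
\begin{itemize}
\item $F_j$ is locally free along $C$, and $\cE$ along $\{s\}\times C$;
\item $E_s|_C$ is stable;
\item $\Hom(F_j|_C,E_s|_C)$ is spanned by $\ev_s|_C$;
\item $H^1(C,F_j^*\otimes E_s(mH))=0$.
\end{itemize}
These conditions are open, and $(C_0,o)$ satisfies them. So for general
$C$ they hold for all $s$ in a dense open set $U_C\subset S$. The numbers
$a$ and $m$ are now fixed.

Let $k$ and $F'$ be as in the proposition. Let
$M^\circ\subset M_j\cap M_k$ be the open subset where $F''$ is locally
free. Call $C$ {\em good} if $U_C\neq\emptyset$, $C$ meets $M^\circ$, and
$C$ avoids the singular sets of $F_k$ and $F''$. A general $C$ is good,
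because these singular sets have codimension at least two.

Put $V=H^0(S,L^{k-j})$. For $f\in V$, let $\psi_f:F_j\to F''$ be
multiplication by $f$ followed by the projection. For $Y$ a point of
$M^\circ$, a good curve, or $M$ itself, put
$$
V_Y=\{f\in V\mid\psi_f|_Y=0\}.
$$
We have to bound $\dim V_M$ from below.

\subsubsection{An upper bound at a point}
Let $x\in M^\circ$. Since $F_j(x)$ generates $\cE^x\otimes L^j$, it
contains $r$ vectors $v_1,\dots,v_r$ which are linearly independent over
the function field of $S$. The map $(f_i)\mapsto\sum f_iv_i$ from
$V_x^{\oplus r}$ to $F'(x)$ is therefore injective, and
\begin{equation}\label{eq:point}
\dim V_x\leq\frac{\rk F'}r .
\end{equation}

\subsubsection{A lower bound on a curve}
We claim that there is a constant $c_1$, independent of $k$ and $F'$,
such that for every good curve
\begin{equation}\label{eq:curve}
\dim V_C\ \geq\ \dim\Hom(F_j|_C,F'|_C)\ \geq\
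\frac{\rk F'}r-c_1\delta(F').
\end{equation}

We begin with the second inequality. Put $N_0=F'|_C$. If $N_{i-1}\neq0$,
use \S\ref{sss:fibres} to choose $s_i\in U_C$ such that
$\ev_{s_i}:N_{i-1}\to E_{s_i}|_C$ is non-zero. Let $N_i$, $I_i$ and $R_i$
be its kernel, image and cokernel. The ranks of the $N_i$ decrease by at
least $1$ and at most $r$, so the process ends after $e\geq\rk F'/r$
steps. We get an exact sequence
$$
0\to F'|_C\to\bigoplus_{i=1}^eE_{s_i}|_C\to R\to0,
$$
in which $R$ has a filtration with quotients $R_i$. Consequently
\begin{equation}\label{eq:count}
\dim\Hom(F_j|_C,F'|_C)\geq e-\sum_{i=1}^e h^0(C,F_j^*\otimes R_i).
\end{equation}
Put $\delta_i=a\mu\rk I_i-\deg I_i$, so that $\sum\delta_i=a\,\delta(F')$.
If $R_i=0$ then $\delta_i=0$. Otherwise $\delta_i\geq1/r$, by the
stability of $E_{s_i}|_C$. Let $\rho=\rk F_j$ and
$\kappa=\chi(C,F_j^*(mH))$; these do not depend on $C$. As $R_i$ is a
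quotient of $E_{s_i}|_C$, the sheaf $F_j^*\otimes R_i(mH)$ has no $H^1$.
Since $\deg R_i=a\mu\rk R_i+\delta_i$, the Riemann--Roch theorem gives
\begin{align*}
h^0(F_j^*\otimes R_i)&\leq h^0(F_j^*\otimes R_i(mH))
=\rho\,\delta_i+(\rho a\mu+\kappa)\rk R_i\\
&\leq\big(\rho+r^2|\rho a\mu+\kappa|\big)\,\delta_i .
\end{align*}
Inserting this in \eqref{eq:count} proves the second inequality, with
$c_1=a(\rho+r^2|\rho a\mu+\kappa|)$.

For the first, it is enough to show that every morphism
$\varphi:F_j|_C\to F_k|_C$ is multiplication by some $f\in V$. For
$s\in U_C$, the morphism $\ev_s\circ\varphi$ is a multiple of $\ev_s$.
Hence, on $U_C\times C$,
$$
e_k\circ p^*\varphi=f\,e_j
$$
for a section $f$ of $L^{k-j}$ over $U_C$. Let $\cE_C$ be
$\cE|_{S\times C}$ modulo torsion. Since $e_j$ is surjective, the
rational section $f$ maps $\cE_C\otimes q^*L^j$ into
$\cE_C\otimes q^*L^k$. Now $\cE_C$ is a non-zero torsion-free coherent
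sheaf on the normal variety $S\times C$, so $f$ is locally integral over
the structure sheaf, and hence regular. Thus $f\in V$. By
\S\ref{sss:fibres}, $\varphi$ agrees with multiplication by $f$ on
$C\cap M^\circ$, and hence on $C$. This proves \eqref{eq:curve}.

\subsubsection{From curves to $M$}
A general pair of points $(x,y)\in M^\circ\times M^\circ$ lies on a good
curve. Indeed, the choices of two distinct points and of members of the
$|a_iH|$ through them form an irreducible variety, on which goodness is a
non-empty open condition. For such a pair and such a curve we have
$V_C\subset V_x\cap V_y$, so \eqref{eq:point} and \eqref{eq:curve} give
$$
\dim V_x\geq\frac{\rk F'}r-c_1\delta(F'),\qquad
\dim V_x/(V_x\cap V_y)\leq c_1\delta(F').
$$
Fix a general $x$, and let $N\subset\sHom(F_j,F'')$ be the subsheaf
generated by the sections $\psi_f$ with $f\in V_x$. Its rank is
$\dim V_x/(V_x\cap V_y)$ for general $y$, so $\rk N\leq c_1\delta(F')$.

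Choose $m_0$ such that $F_j(m_0H)$ is globally generated. Then $N$ embeds
in a direct sum of copies of $F''(m_0H)$, so either $N=0$ or
$\mu_{\max}(N)\leq\mu+m_0H^n$. Let $c_2$ be the constant of Lemma
\ref{lem:sections} for this bound. Since $V_x/V_M$ injects into $H^0(N)$,
$$
\dim V_x/V_M\leq c_2\rk N\leq c_1c_2\,\delta(F').
$$
The proposition follows, with $c=c_1(1+c_2)$. \qed

\subsection{Proof of Theorem \ref{thm:direct}}\label{ss:proof-direct}

Fix $j$ and $c$ as in \S\ref{ss:proof-key}, with $\rk F_j>r$. By
\eqref{eq:limits}, for large $k$ we have $c(\mu-\mu(F_k))<1/r$. Fix such
a $k>j$. Call a non-zero proper subsheaf $F'\subset F_k$ {\em bad} if
$\mu(F')\geq\mu(F_k)$ and $F_k/F'$ is semistable. For a bad subsheaf,
$$
\mu(F_k/F')\leq\mu(F_k)\leq\mu,\qquad
c\,\delta(F')\leq c\,(\mu-\mu(F_k))\rk F'<\frac{\rk F'}r .
$$
So, by Proposition \ref{prop:key}, every bad subsheaf contains $fF_j$ for
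some non-zero $f\in H^0(S,L^{k-j})$.

(a) Put $\delta_0=\delta(F_j)$. Proposition \ref{prop:key}, applied to
the subsheaf $F_j$ of $F_j$, gives $1\geq\rk F_j/r-c\,\delta_0$. Hence
$\delta_0>0$. If $f\neq0$ has divisor $Z$, then
$F_k/fF_j\cong p_*(\cE|_{Z\times M})$ is an iterated extension of fibres
$E_s$, so it is semistable of slope $\mu$. It follows that
$\delta(F_k)=\delta_0$, and that $\delta(F')\geq\delta_0$ whenever
$fF_j\subset F'\subset F_k$.

If $F_k$ is not stable, it has a stable quotient of smaller rank and of
slope at most $\mu(F_k)$. The kernel $F'$ is bad, so
$$
\mu(F')\leq\mu-\frac{\delta_0}{\rk F'}<\mu-\frac{\delta_0}{\rk F_k}
=\mu(F_k),
$$
which is a contradiction.

(b) Now $F_j$ and $F_k$ are $G$-equivariant. Suppose that $F'$ is bad and
$G$-invariant. The sections $f$ with $fF_j\subset F'$ form a non-zero
$G$-submodule of $H^0(G/P',L^{k-j})$, which is irreducible by the
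Borel--Weil theorem. So $F'$ contains every $fF_j$, and $F'=F_k$ by Lemma
\ref{lem:asym}(a). Hence no bad subsheaf is invariant. Applying this to
the kernel of the last Harder--Narasimhan quotient, we see that $F_k$ is
semistable. Applying it to the socle (\S\ref{sss:socle}), we see that
$F_k$ is polystable.

If $F_k$ were a direct sum of two non-zero sheaves, $\ev_s$ would be
non-zero on both for general $s$, so that $\dim\Hom(F_k,E_s)\geq2$. But
this dimension is independent of $s$ by equivariance, and it equals $1$
by Lemma \ref{lem:asym}(c). Therefore $F_k$ is stable. \qed

\section{Orbits of stable sheaves}\label{sec:orbits}

We now apply Theorem \ref{thm:direct} to families of translates of a
stable reflexive sheaf $E$. These families are constructed in
\S\ref{ss:orbit-families}, and Theorem \ref{thm:main} is proved in
\S\ref{ss:proof-main}.

\subsection{Families of translates}\label{ss:orbit-families}

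Since $G$ is connected, every $g^*E$ is stable and has the same Hilbert
polynomial as $E$. The stabiliser
$$
G_E=\{g\in G\mid g^*E\cong E\}=\{g\in G\mid\Hom(g^*E,E)\neq0\}
$$
is therefore a closed subgroup, by \S\ref{sss:hom} and semicontinuity.

\begin{lemma}\label{lem:linearise}
Let $\Gamma\subset G_E$ be a closed subgroup. Suppose that either
$\Gamma$ is parabolic in $G$, or $\Gamma$ lies in a Borel subgroup of $G$
and has a cyclic group of components. Then $E$ admits a
$\Gamma$-equivariant structure.
\end{lemma}

\begin{proof}
As $E$ is simple, the pairs formed by $g\in\Gamma$ and an isomorphism
$E\cong g^*E$ make up a linear algebraic group $\widetilde\Gamma$, a
central extension of $\Gamma$ by $\CC^*$. It suffices to find a character
of $\widetilde\Gamma$ which is the identity on $\CC^*$, since its kernel
splits the extension. Let $\widetilde\Lambda$ and $\Lambda$ be the
quotients of $\widetilde\Gamma$ and $\Gamma$ by their unipotent radicals.
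Then $\widetilde\Lambda$ is a central extension of $\Lambda$ by $\CC^*$.

In the first case $\Lambda$ is a Levi subgroup of $G$, so its derived
group is simply connected. The isogeny
$[\widetilde\Lambda,\widetilde\Lambda]\to[\Lambda,\Lambda]$ is then an
isomorphism, and $\CC^*$ embeds in the torus
$\widetilde\Lambda/[\widetilde\Lambda,\widetilde\Lambda]$.

In the second case $\Lambda$ is diagonalisable. Commutators in
$\widetilde\Lambda$ define an alternating bicharacter of $\Lambda$. It is
trivial on $\Lambda^0\times\Lambda$, because the character group of
$\Lambda$ is discrete. So it comes from the cyclic group
$\Lambda/\Lambda^0$, and is trivial. Thus $\widetilde\Lambda$ is
commutative, and hence diagonalisable.

In both cases the identity character of $\CC^*$ extends.
\end{proof}

\subsubsection{The family over an orbit}\label{sss:orbit}
Let $\Gamma'\subset G$ be a closed connected subgroup, put
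$\Gamma=\Gamma'\cap G_E$ and $S^\circ=\Gamma'/\Gamma$, and suppose that
$E$ is $\Gamma$-equivariant. By induction from $\Gamma$ to $\Gamma'$ we
get a $\Gamma'$-equivariant sheaf $\cE^\circ$ on
$\Gamma'\times_\Gamma M\cong S^\circ\times M$. It is reflexive and flat
over $S^\circ$, as one sees by pulling back to $\Gamma'\times M$. Its
fibre over $g\Gamma$ is $g_*E$, so the fibres are pairwise
non-isomorphic. The classifying morphism from $S^\circ$ to the moduli
space of stable sheaves is thus injective. Its differential, which
factors through the Kodaira--Spencer map, is then injective at a general
point. By homogeneity the Kodaira--Spencer map is injective at every
point.

When the orbit is a curve we have to complete it. The next lemma is an
equivariant form of Langton's theorem \cite{La}. We use his elementary
modifications, and the defect shows that they terminate.

\begin{lemma}\label{lem:complete}
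In the situation of \S\ref{sss:orbit}, suppose that $\Gamma$ is normal in
$\Gamma'$ and that $S^\circ$ is the group $\CC$ or $\CC^*$. Extend the
action of $\Gamma'$ to $S=\PP^1\supset S^\circ$. Then $\cE^\circ$ extends
to a $\Gamma'$-equivariant effective family over $S$.
\end{lemma}

\begin{proof}
An equivariant quasi-coherent sheaf is the union of its equivariant
coherent subsheaves \cite{T}. Applying this to the direct image of
$\cE^\circ$ on $S\times M$ and taking a double dual, we find an
equivariant reflexive extension $\cE$. Any such extension is flat over
the curve $S$ and has torsion-free fibres.

Take $L=\cO(1)$. For large $k$, the quotient $F_{k+1}/F_k$ defined by a
general section of $L$ is a translate of $E$, and $F_k$ embeds in a
direct sum of translates of $E$, as in Lemma \ref{lem:asym}(b). So, for
large $k$, the defect $\delta(F_k)$ is a constant
$\delta_0(\cE)\in\frac1r\ZZ_{\geq0}$. Choose $\cE$ for which this number
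is minimal.

Suppose that $E_s$ is not semistable for some $s\in S\setminus S^\circ$.
Let $N$ be its last Harder--Narasimhan quotient, so that $\delta(N)>0$,
and let $\cE'$ be the kernel of $\cE\to E_s\to N$. The point $s$ is fixed
by $\Gamma'$, so $\cE'$ is equivariant. It is reflexive, because the only
associated point of $\cE/\cE'$ has codimension one. But
$\delta_0(\cE')=\delta_0(\cE)-\delta(N)$, contradicting minimality.

Hence all fibres are semistable. For $o$ we take any point of $S^\circ$
whose fibre is not isomorphic to one of the boundary fibres, of which
there are at most two.
\end{proof}

\begin{lemma}\label{lem:converge}
Let $\cE$ be an effective family whose fibres over a dense open set
$S^\circ\subset S$ are translates of $E$, one of them being $E$. Then
$\nu(F_k)\to\nu(E)$ and $\gamma^i(F_k,W)\to\gamma^i(E,W)$ for all $i$ and
$W$.
\end{lemma}

\begin{proof}
The first limit is in \eqref{eq:limits}. A countable intersection of
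dense open subsets of $G$ is non-empty, so some $g\in G$ attains the
minimum in $\gamma^i(E,W)$ and in all the $\gamma^i(F_k,W)$. By
\eqref{eq:limits} and semicontinuity,
$$
\gamma^i(F_k,W)=\frac{h^i(F_k\lt g_*W)}{\rk F_k}\ \longrightarrow\
\min_{s\in S^\circ}\frac{h^i(E_s\lt g_*W)}r .
$$
Every term in this minimum is at least $\gamma^i(E,W)$, with equality
when $E_s=E$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof-main}

Let $B\subset G$ be a Borel subgroup. Choose closed connected subgroups
$$
1=B_0\subset B_1\subset\dots\subset B_b=B,
$$
each normal in the next, with quotients isomorphic to $\CC$ or $\CC^*$.
Put $B_{b+1}=G$. We construct stable reflexive sheaves
$E=E^{(0)},E^{(1)},\dots,E^{(b+1)}$ such that $E^{(u)}$ is
$B_u$-equivariant and has $E^{(u-1)}$ as a quotient. We also require that
$\nu$ and the $\gamma^i(\,\cdot\,,W_t)$ change by less than $\eta/(b+1)$
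at each step. Only finitely many $i$ matter, since the others give zero
for every sheaf.

Suppose that $E'=E^{(u-1)}$ has been constructed, and let
$\Gamma=B_u\cap G_{E'}$, which contains $B_{u-1}$. If $\Gamma=B_u$, take
$E^{(u)}=E'$, made equivariant by Lemma \ref{lem:linearise}. Otherwise
there are two cases.

If $u\leq b$, then $\Gamma/B_{u-1}$ is a proper closed subgroup of $\CC$
or $\CC^*$, so it is finite cyclic, and $B_u/\Gamma$ is again $\CC$ or
$\CC^*$. Lemmas \ref{lem:linearise} and \ref{lem:complete} give a
$B_u$-equivariant effective family over $\PP^1$. We take the equivariant
line bundle $L=\cO(\infty)$.

If $u=b+1$, then $\Gamma$ contains $B$, so it is parabolic. Lemma
\ref{lem:linearise} and \S\ref{sss:orbit} give a $G$-equivariant
effective family over $G/\Gamma$. We take for $L$ a very ample power of
the anticanonical bundle.

In both cases the sheaves $F_k$ are $B_u$-equivariant. For large $k$ they
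are stable and reflexive by Theorem \ref{thm:direct}, they map onto $E'$
by Lemma \ref{lem:asym}(a), and their invariants are as close as required
to those of $E'$ by Lemma \ref{lem:converge}. We let $E^{(u)}$ be one of
them. The sheaf $F=E^{(b+1)}$ has the properties stated in the theorem.
\qed

\section{Dimensional reduction and quiver sheaves}\label{sec:reduction}

In this section we translate Theorem \ref{thm:main} into a statement
about vortex equations. Let $G$ be semisimple and simply connected, with
maximal compact subgroup $K$, and let $M=X\times G/P$, where $G$ acts
trivially on the projective manifold $X$. The K\"ahler form of $M$ is the
sum of a K\"ahler form on $X$ and a $K$-invariant one,
$\omega_\varepsilon$, on $G/P$. We assume that its class is a multiple of
$H$. Degrees are normalised as in \cite{AG}, which does not affect
stability.

\subsection{Preliminaries on quiver sheaves}

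We recall the results of \cite[\S\S 2.3, 4.2, 4.3]{AG}. The group $P$
determines a quiver with relations $(Q,\cK)$, whose vertices $\lambda$
index the irreducible $P$-modules $M_\lambda$. Let $\cO_\lambda$ be the
corresponding homogeneous bundle on $G/P$, with rank $n_\lambda$ and
slope $\mu_\varepsilon(\cO_\lambda)$. A $(Q,\cK)$-sheaf $\cR$ on $X$
consists of coherent sheaves $\cE_\lambda$, almost all zero, and
morphisms $\phi_a:\cE_{ta}\to\cE_{ha}$, one for each arrow $a$, subject
to $\cK$. These objects form a category equivalent to that of
$G$-equivariant coherent sheaves on $M$.

The sheaf $F$ corresponding to $\cR$ restricts to
$\bigoplus\cE_\lambda\otimes M_\lambda$ on the slice $X\times\{P\}$. So
$F$ is reflexive if and only if all the $\cE_\lambda$ are, in which case
we call $\cR$ reflexive. Moreover $F$ has a filtration with quotients
$\cE_\lambda\boxtimes\cO_\lambda$. Hence $\nu(F)$ and $\mu(F)$ are equal
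to
$$
\nu(\cR)=\frac{\sum\ch(\cE_\lambda)\ch(\cO_\lambda)}
{\sum n_\lambda\rk\cE_\lambda},\qquad
\mu(\cR)=\frac{\sum n_\lambda\big(\deg\cE_\lambda
+\mu_\varepsilon(\cO_\lambda)\rk\cE_\lambda\big)}
{\sum n_\lambda\rk\cE_\lambda}.
$$
We call $\cR$ {\em stable} if its non-zero subobjects of smaller total
rank have smaller slope. This is $\tau$-stability for the parameters
$\tau_\lambda=-n_\lambda\mu_\varepsilon(\cO_\lambda)$.

Over an open subset of $X$ where the $\cE_\lambda$ are locally free,
$K$-invariant metrics on $F$ correspond to collections of metrics
$k_\lambda$ on the $\cE_\lambda$. With the arrows normalised as in
\cite{AG}, the Hermite--Einstein equation becomes
\begin{equation}\label{eq:vortex}
\sqrt{-1}\,n_\lambda\Lambda F_{k_\lambda}
+\sum_{ha=\lambda}\phi_a\phi_a^*-\sum_{ta=\lambda}\phi_a^*\phi_a
=n_\lambda\big(\mu(\cR)-\mu_\varepsilon(\cO_\lambda)\big)\id .
\end{equation}

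\subsection{Density of the solutions of the vortex equations}

\begin{theorem}\label{thm:quiver}
The sets
\begin{gather*}
\{\nu(E)\mid E\text{ a stable reflexive sheaf on }X\times G/P\},\\
\{\nu(\cR)\mid\cR\text{ a stable reflexive }(Q,\cK)\text{-sheaf on }X\}
\end{gather*}
have the same closure in $H^*(X\times G/P,\RR)$. Every point of this
closure is a limit of classes $\nu(\cR)$, where $\cR$ is stable and
reflexive and carries a solution of \eqref{eq:vortex} outside a subset of
codimension at least three. If $\dim X\leq2$, these $\cR$ are quiver
bundles and the solutions are smooth on $X$.
\end{theorem}

\begin{proof}
Given $E$, let $F$ be as in Theorem \ref{thm:main}. The corresponding
$\cR$ is stable and reflexive, and its singular set has codimension at
least three. The metric of \S\ref{sss:BS} on $F$ is unique up to a
positive factor, so it is invariant under the compact group $K$. It
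therefore gives a solution of \eqref{eq:vortex}.

Conversely, let $\cR$ be stable and reflexive, with corresponding sheaf
$F$. The Harder--Narasimhan filtration of $F$ is $G$-invariant, so $F$ is
semistable. Its socle is invariant, so $F$ is polystable. Since $G$ is
connected, it preserves each isotypical component. Hence $F$ is a direct
sum of copies of one stable reflexive sheaf $E$, and $\nu(\cR)=\nu(E)$.
\end{proof}

When $X$ is a point, every equivariant coherent sheaf is locally free,
and Theorem \ref{thm:main} takes the following form.

\begin{corollary}\label{cor:flag}
Let $E$ be a stable reflexive sheaf on a polarised flag variety $G/P$.
There is a sequence of stable homogeneous vector bundles $F^{(t)}$ such
that $\nu(F^{(t)})\to\nu(E)$ and, for all $i$ and $\lambda$,
$$
\frac{h^i(F^{(t)}\otimes\cO_\lambda)}{\rk F^{(t)}}\ \longrightarrow\
\frac{h^i(E\otimes\cO_\lambda)}{\rk E}.
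$$
In particular, the normalised Chern characters of stable vector bundles
on $G/P$ are dense among those of stable reflexive sheaves.
\end{corollary}

\begin{proof}
Enumerate the bundles $\cO_\lambda$, and apply Theorem \ref{thm:main} to
the first $t$ of them, with $\eta=1/t$.
\end{proof}

\section{Examples}

We make the preceding results explicit for $(\PP^1)^N$ and $\PP^2$, whose
quivers are described in \cite[\S 1.6]{AG}. We then show that the closure
in Theorem \ref{thm:quiver} is necessary.

\subsection{Products of projective lines}

Let $X$ be a point and $G/P=(\PP^1)^N$, with rational K\"ahler parameters
$\varepsilon_i>0$, so that $\cO(\lambda_1,\dots,\lambda_N)$ has slope
$\sum\lambda_i/\varepsilon_i$. A solution of \eqref{eq:vortex} consists
of a finite-dimensional hermitian vector space with an orthogonal grading
$V=\bigoplus_{\lambda\in\ZZ^N}V_\lambda$ and operators
$\phi_1,\dots,\phi_N$ on $V$ such that
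\begin{equation}\label{eq:matrix}
[h_i,\phi_l]=-2\delta_{il}\phi_l,\qquad[\phi_i,\phi_l]=0,\qquad
\sum_{i=1}^N\Big([\phi_i,\phi_i^*]+\frac{h_i}{\varepsilon_i}\Big)
=\mu\,\id
\end{equation}
for some $\mu\in\RR$. Here $h_i$ acts on $V_\lambda$ as $\lambda_i$.
Taking the trace of the last equation over a subrepresentation, we see
that a solution is stable exactly when it is not an orthogonal direct sum
of two non-zero solutions. Let $x_i$ be the pull-back of the class of a
point on the $i$-th factor. Then
$$
\nu=\sum_{I\subset\{1,\dots,N\}}
\frac{\tr\prod_{i\in I}h_i}{\dim V}\,\prod_{i\in I}x_i .
$$
Thus, up to closure, the normalised Chern characters of {\em all} stable
bundles on $(\PP^1)^N$ are the mixed moments of the irreducible solutions
of \eqref{eq:matrix}.

\subsection{The projective plane}

On $\PP^2$ the class $\nu$ is determined by $\mu=c_1/\rk$ and
$\Delta=\mu^2/2-\ch_2/\rk$. Dr\'ezet and Le Potier \cite{DL} constructed
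a function $\delta_{DL}$ from the exceptional bundles. Their theorem
identifies the closure of the set of pairs $(\mu,\Delta)$ of stable
bundles: it is the closure of the union of the exceptional pairs and the
rational pairs with $\Delta\geq\delta_{DL}(\mu)$. By Corollary
\ref{cor:flag}, the stable homogeneous bundles are dense in the same set.
So the fractal curve of Dr\'ezet and Le Potier is also the boundary for
the existence of non-exceptional stable representations of the quiver of
$\PP^2$, whose moduli spaces are studied in \cite[\S 7]{OR}.

\subsection{A class which is only attained in the limit}

Let $X=\PP^1$, $G=SL(2,\CC)$, $G/P=\PP^1$ and $H=\cO(1,1)$. Put
$A_1=\cO(0,1)$ and $A_2=\cO(2,0)$, where the second index refers to
$G/P$. The space $\Ext^1(A_2,A_1)=H^1(\cO(-2,1))$ is the standard
representation of $G$. Each non-zero element $t$ gives an extension
$$
0\to A_1\to E_t\to A_2\to0 .
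$$
It has slope $3/2$, and it is stable because a line subsheaf of degree at
least $2$ would split it. Since $\Hom(A_1,A_2)=0$, the bundles $E_t$,
$[t]\in\PP^1$, are pairwise non-isomorphic. The group $G$ permutes them
transitively, so none of them is equivariant.

\begin{proposition}
Every stable bundle $F$ with $\nu(F)=\nu(E_t)$ is one of the $E_t$. In
particular, no stable reflexive quiver sheaf has this normalised Chern
character.
\end{proposition}

\begin{proof}
We have $\chi(A_1,A_2)=0$ and $\chi(A_2,A_1)=-2$. Hence $\chi(E_t,E_t)=0$
and $\chi(A_1,E_t)=1$, so that $\chi(E_t,F)=0$ and $\chi(A_1,F)>0$.

Suppose that $F$ is not one of the $E_t$. Stability and Serre duality
give $\Hom(E_t,F)=\Ext^2(E_t,F)=0$, and then $\Ext^1(E_t,F)=0$ as well.
So the product with $t$,
$$
\Ext^i(A_1,F)\to\Ext^{i+1}(A_2,F),
$$
is an isomorphism for all $i$ and all $t\neq0$. Its determinant is a
binary form of degree $\dim\Ext^i(A_1,F)$ with no zero on $\PP^1$. Hence
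all these spaces vanish, which contradicts $\chi(A_1,F)>0$.

The last assertion follows from the proof of Theorem \ref{thm:quiver},
since the stable summand found there is isomorphic to all its translates.
\end{proof}

In this example the $E_t$ form an equivariant effective family over
$\PP^1$, and its direct images are extensions
$$
0\to A_1^{\oplus(k+2)}\to F_k\to A_2^{\oplus(k+1)}\to0 .
$$
For large $k$ they are stable equivariant bundles, of rank $2k+3$ and
slope $\frac32-\frac1{2(2k+3)}$.

\end{document}
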